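\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\pf}{{\em Proof: }}

\begin{document}

\title{SEIFERT FIBRATIONS AND UNKNOTS IN STEADY EULER FLOWS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etnyre and Ghrist that every
steady nonsingular real-analytic Euler flow on a Riemannian $S^3$ has an
unknotted closed flowline. As in their proof, the contact case is the
theorem of Hofer, Wysocki, and Zehnder. In the integrable case, we find
the unknot in a single well-chosen level set, using Seifert's description
of the fibrations of $S^3$. Round handles, Morse-Smale flows, and the
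theory of Bott integrals are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Knotted curves in ideal fluids have been studied since the vortex atoms
of Kelvin. Much of the modern work constructs flows which contain
prescribed knots. Results in the opposite direction, where the equations
of motion force a given knot to appear, are rarer. The basic example is
due to Etnyre and Ghrist \cite{EG99}: on the three-sphere, a steady
analytic flow without stagnation points cannot avoid the unknot. The
purpose of this note is to give a simpler proof of that fact.

\subsection{The Euler equations}

Fix a Riemannian metric $g$ and a volume form $\mu$ on $S^3$, where $\mu$
need not be the volume form of $g$. A vector field $u$ is a {\sc steady
Euler field} if it preserves $\mu$ and satisfies $\nabla_uu=-\nabla p$
for some function $p$. In terms of the dual 1-form $\alpha=\iota_ug$ and
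the Bernoulli function $P=p+\frac12g(u,u)$, these conditions read
\begin{equation}
\label{eq_Euler}
  \iota_ud\alpha=-dP \qquad ; \qquad \Lie_u\mu=0 .
\end{equation}
See \cite{AK98} for background. We keep the standing assumptions of
\cite{EG99}: all of the data are real-analytic ($C^\omega$), and $u$ is
{\sc nonsingular}, that is, nowhere zero. An {\sc integral} of $u$ is a
function which is constant on flowlines. An {\sc unknot} is a simple
closed curve which bounds an embedded disc.

\subsection{Statement of results}

We prove the following.

\begin{theorem}[Etnyre and Ghrist \cite{EG99}]
\label{thm_Main}
For every $C^\omega$ metric and volume form on $S^3$, every nonsingular
$C^\omega$ steady Euler field has a closed flowline which is an unknot.
\end{theorem}

Such a field is either a rescaled Reeb field or has a nonconstant
analytic integral. In the first case we quote the theorem of Hofer,
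Wysocki, and Zehnder \cite{HWZ96}, exactly as in \cite{EG99}. No proof
can bypass this, since Theorem~\ref{thm_Main} contains the analytic case
of their theorem (see \S\ref{sec_Hofer}).

The work of \cite{EG99} lies in the integrable case. The proof there is
an induction on the number of degenerate critical components, in which
the integral is modified and round handle decompositions of $S^3$ are
built. It rests on the results of Asimov \cite{Asi75} and Morgan
\cite{Mor79}, on Wada's classification of the links of closed orbits of
nonsingular Morse-Smale flows \cite{Wad89}, and on the case of Bott
integrals \cite{CMAN,FN91}. The existence of a closed flowline has since
been extended to other manifolds \cite{CV17,TdL19} and beyond the
analytic category \cite{Car26}, but we know of no other proof of
unknottedness.

The proof in \S\ref{sec_Proof} has no induction, leaves the integral
unchanged, and uses only the classical facts listed in
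\S\ref{sec_Classical}. We choose one component $K$ of a level set whose
complement consists of solid tori, at most one of them unknotted. This
$K$ is made of closed flowlines and annuli. The circles which fill the
annuli either bound discs or extend to a Seifert fibration of $S^3$. In
such a fibration, either all fibres are unknots or there are two
unknotted exceptional fibres, and the complement of $K$ has room for only
one of the two.

Several ingredients are borrowed. The contact/integrable dichotomy, the
division of a critical level into closed orbits, annuli, and M\"obius
bands, and the use of Alexander's theorem on regular levels are all in
\cite{EG99}. Cieliebak and Volkov \cite[\S2]{CV17} describe the critical
levels by means of plane analytic curves and show that they have Seifert
fibred neighborhoods. They also use the closedness of $\alpha$ on
invariant cylinders in a level, and prove that the flow on the M\"obius
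bands is periodic. Lemmas~\ref{lem_Finite} and~\ref{lem_Annuli} are
variants of their results, which we prove in full. Directing the edges of
a tree of tori by their solid sides is a standard device in knot theory
(see, for example, \cite{Bud06}). Our contribution is the observation
that this choice of $K$, together with Seifert's theorem, replaces both
the induction and the Morse-Smale theory.

In \S\ref{sec_General}, which is not needed for Theorem~\ref{thm_Main},
we show that the method also recovers the pair of unknots found in
\cite{EG99} for arbitrary nonsingular fields with an analytic integral.

\section{Reeb fields and integrals for steady Euler flows}

\subsection{The dichotomy}

A 1-form $\alpha$ on $S^3$ is a {\sc contact form} if
$\alpha\wedge d\alpha$ is nowhere zero. Its {\sc Reeb field} $X$ is
defined by $\alpha(X)=1$ and $\iota_Xd\alpha=0$. The following argument
is that of \cite{EG99}, except that the curl-free case is excluded
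without foliation theory.

\begin{theorem}
\label{thm_Dichotomy}
Let $u$ be as in Theorem~\ref{thm_Main} and let $\alpha=\iota_ug$. Then
one of the following holds:
\begin{enumerate}
\item
  $\alpha$ is a contact form with Reeb field $u/\alpha(u)$; or
\item
  $u$ has a nonconstant $C^\omega$ integral $F$, and $\alpha$ restricts
  to a closed form on every invariant surface contained in a level set
  of $F$.
\end{enumerate}
\end{theorem}
\pf
By \eqref{eq_Euler}, $dP(u)=0$. If $P$ is nonconstant, take $F=P$.
Otherwise $\iota_ud\alpha=0$, so that $d\alpha=h\,\iota_u\mu$ for an
analytic function $h$. Applying $d$ gives $dh\wedge\iota_u\mu=0$, that
is, $dh(u)=0$. If $h$ is nonconstant, take $F=h$. For either choice, $P$
is constant on each level set of $F$. Hence $d\alpha(u,w)=-dP(w)=0$ for
every $w$ tangent to an invariant surface in a level set, and (2) holds.

Suppose finally that $P$ and $h$ are both constant. If $h=0$, then
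$\alpha$ is closed, so it is the differential of a function on $S^3$ and
vanishes at a maximum. This contradicts $\alpha(u)>0$. Thus $h\neq0$, the
form $\alpha\wedge d\alpha=h\,\alpha(u)\,\mu$ is nowhere zero, and (1)
holds.
\qed

\subsection{The theorem of Hofer, Wysocki, and Zehnder}
\label{sec_Hofer}

Case (1) is settled by the following result.

\begin{theorem}[Hofer, Wysocki, and Zehnder \cite{HWZ96}]
\label{thm_HWZ}
The Reeb field of every smooth contact form on $S^3$ has a closed orbit
which is an unknot.
\end{theorem}

Conversely, let $X$ be the Reeb field of an analytic contact form
$\alpha$. Choose an analytic metric for which $X$ is a unit normal to
$\ker\alpha$, and put $\mu=\alpha\wedge d\alpha$. Then $X$ solves
\eqref{eq_Euler} with $P$ constant \cite{EG00}. So
Theorem~\ref{thm_Main} implies Theorem~\ref{thm_HWZ} for analytic forms.

\section{Plane curves, solid tori, and fibrations}
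\label{sec_Classical}

We collect the classical results needed for case (2). None of them
concerns dynamics. The first is the real form of the Newton-Puiseux
theorem (see \cite[Ch.~4]{KP02}).

\begin{theorem}[Puiseux]
\label{thm_Puiseux}
Let $f\not\equiv0$ be analytic near $0\in\real^2$, with $f(0)=0$. Near
$0$, the zero set of $f$ consists of $0$ and finitely many (possibly no)
regular $C^1$ arcs issuing from $0$. Away from $0$ these arcs are smooth
and disjoint.
\end{theorem}

A solid torus $V\cong D^2\times S^1$ in $S^3$ is {\sc unknotted} if its
core is an unknot or, equivalently, if $S^3-\intr V$ is also a solid
torus. Otherwise it is {\sc knotted}. Corners will be rounded without
comment.

\begin{theorem}
\label{thm_Tori}
\mbox{}
\begin{itemize}
\item[(a)]
  Of the two sides of a smooth torus in $S^3$, at least one is a solid
  torus.
\item[(b)]
  If a solid torus $V\subset S^3$ contains an unknot which is nonzero in
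  $H_1(V)$, then $V$ is unknotted.
\item[(c)]
  A compact 3-manifold with interior $\real^2\times S^1$ is a solid
  torus.
\end{itemize}
\end{theorem}

Part (a) is Alexander's theorem, and (b) is the nontriviality of
satellite knots; see \cite[Ch.~4]{Rol76}. Part (c) holds because the
manifold is orientable and irreducible with fundamental group $\zed$; see
\cite[Ch.~5]{Hem76}. In keeping with (b), we call an open solid torus
$U\cong\real^2\times S^1$ in $S^3$ {\sc knotted} if every unknot in $U$
is zero in $H_1(U)$.

Suppose that the boundary of a solid torus is fibred by circles which are
not meridians. The fibration extends inwards over the concentric tori,
with the core as one more fibre. The core is {\sc exceptional} if the
other fibres wind along it more than once. A {\sc Seifert fibration} of
$S^3$ is a partition into circles, each of which is the core of a solid
torus fibred in this way.

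\begin{theorem}[Seifert {\cite[\S\S3, 11]{Sei33}}]
\label{thm_Seifert}
Up to homeomorphism, every Seifert fibration of $S^3\subset\mathbb{C}^2$
consists of the orbits of $(z,w)\mapsto(e^{imt}z,e^{int}w)$, for some
coprime $m,n\geq1$. In particular, either every fibre is an unknot, or
there are exactly two exceptional fibres and both are unknots.
\end{theorem}

\section{Proof of Theorem \ref{thm_Main}}
\label{sec_Proof}

Throughout this section $u$, $\alpha$, and $F$ are as in case (2) of
Theorem~\ref{thm_Dichotomy}. A point of a level set of $F$ is {\sc
singular} if the level set is not a smooth surface near that point.

\begin{lemma}
\label{lem_Finite}
The integral $F$ has finitely many critical values. Each level set has
finitely many components, and its singular points form finitely many
closed orbits.
\end{lemma}
\pf
Given $x\in S^3$, take an analytic disc centered at $x$ and transverse to
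$u$, and flow it to obtain a flow box. In this box $F(z,t)=f(z)$, where
$f$ is analytic. It is nonconstant, as $F$ cannot be constant on an open
set. Apply Theorem~\ref{thm_Puiseux} to $f-f(0)$ and, if $x$ is critical,
to $|\nabla f|^2$. Since $f$ is constant along an arc of critical points,
$F$ has no critical value other than $F(x)$ near $x$. Moreover, near $x$
the level set of $x$ is connected, and is a smooth surface away from the
central orbit segment.

The first two claims now follow by compactness. The set of singular
points of a level is closed and invariant, and near each of its points it
is a single orbit segment. It is therefore a compact invariant
1-manifold.
\qed

\medskip
The next lemma selects the level in which the unknot will be found.

\begin{lemma}
\label{lem_Tree}
Some level set of $F$ has a component $K$ such that all components of
$S^3-K$ are open solid tori, and all but at most one of them are knotted.
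Any such $K$ contains a singular point.
\end{lemma}
\pf
Between consecutive critical values $c<c'$, the function $F$ is a proper
submersion. So the complement of the critical levels is a finite union of
products $T\times(c,c')$. Each $T$ is a closed orientable surface tangent
to $u$, hence a torus. Each end of such a product accumulates on a
connected subset of a critical level. Thus, collapsing every component of
every level set to a point gives a map from $S^3$ onto a finite connected
graph $\Gamma$, the Reeb graph of $F$. Its vertices are the components of
the critical levels, and its edges come from the products. The map is
closed and has connected fibres, so connected sets have connected
preimages. The torus $T_e$ over the midpoint of an edge $e$ separates
$S^3$. Hence every edge separates $\Gamma$, and $\Gamma$ is a tree.

Start at any vertex and walk along $\Gamma$ by the following rule: {\em
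an edge $e$ may be crossed if it has not been used before and the side of
$T_e$ being left is a solid torus.} Continue until no move is possible,
and let $K$ be the final vertex.

For each edge $e$ at $K$, let $V_e$ be the side of $T_e$ which does not
contain $K$. If we arrived along $e$, then $V_e$ is a solid torus by the
rule. Any other edge $e$ at $K$ is unused, since $\Gamma$ is a tree, and
yet cannot be crossed. So the side of $T_e$ containing $K$ is not a solid
torus, and by Theorem~\ref{thm_Tori}(a), $V_e$ is a knotted solid torus.
The components of $S^3-K$ are obtained from the $V_e$ by attaching
collars $T_e\times[0,1)$, so they are open solid tori. Any knot in such a
component lies in a solid torus concentric with $V_e$. By
Theorem~\ref{thm_Tori}(b), the component is knotted whenever $V_e$ is.

If $K$ had no singular point, it would be a torus. Both of its sides
would be solid tori by Theorem~\ref{thm_Tori}(c), and so neither would be
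knotted.
\qed

\begin{lemma}
\label{lem_Annuli}
Let $K$ be a component of a level set which contains a singular point.
There is a nonempty finite union $L\subset K$ of closed orbits, with a
closed tubular neighborhood $N$, such that:
\begin{enumerate}
\item
  $S=K-\intr N$ consists of finitely many (possibly no) disjoint annuli.
  They meet $\del N$ transversally along their boundary circles, and
  these circles are nonzero in $H_1(N)$.
\item
  The inclusion $S^3-(N\cup S)\ra S^3-K$ is isotopic to a diffeomorphism.
\end{enumerate}
\end{lemma}
\pf
{\bf Step 1.} Let $L\subset K$ be any finite union of closed orbits which
contains all the singular points of $K$. We first prove the lemma for
this $L$, with M\"obius bands allowed in (1).

About each orbit in $L$ choose coordinates
$(z,\theta)\in\real^2\times\real/\zed$ in which the orbit is $\{z=0\}$
and $d\theta(u)>0$. As in Lemma~\ref{lem_Finite}, $K$ meets the disc
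$\theta=0$, near its center, in finitely many regular $C^1$ arcs issuing
from the center. Push one of them along the flowlines to obtain an arc
$s\mapsto b(s,\theta)$ in each of the discs $0\leq\theta\leq1$. Since
$b(0,\theta)=0$ and $\del_sb$ is continuous and nonzero,
\[
  \langle b,\del_sb\rangle
  = s\left(|\del_sb(0,\theta)|^2+o(1)\right) > 0
\]
for small $s>0$, uniformly in $\theta$. So $|z|$ has positive derivative
along the arcs, and for small $r$ the map
\begin{equation}
\label{eq_Cover}
  (|z|,\theta):K\cap\{0<|z|<2r\}\longrightarrow(0,2r)\times\real/\zed
\end{equation}
is a finite smooth covering, possibly empty. Let $N$ be the union of the
tubes $|z|\leq r$. Then $S$ is a compact surface transverse to $\del N$.
Its boundary circles cover $\real/\zed$, so they are nonzero in $H_1(N)$.

On the punctured tubes $0<|z|<2r$, use a partition of unity to choose a
vector field which is tangent to $K$ and increases $|z|$ at unit speed.
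Its flow identifies the punctured tubes with $\del N\times(0,2r)$, and
the part of $K$ in them with $\del S\times(0,2r)$. Stretching $(r,2r)$
over $(0,2r)$ proves (2), and also shows that $\intr S\cong K-L$.

Since $K$ is connected, every component of $S$ has boundary. The field
$u$ is tangent to $S$ and has no zeros. Along $\del S$ it is linearly
homotopic, through nonzero fields, to a field tangent to $\del S$, since
$d\theta$ may be taken positive on both. By the Poincar\'e-Hopf theorem,
each component of $S$ has Euler characteristic zero. It is therefore an
annulus or a M\"obius band.

{\bf Step 2.} We remove the M\"obius bands. Let a component $B$ of $K-L$
be an open M\"obius band. It is invariant, so $u/\alpha(u)$ has a
complete flow on $B$, which lifts to the universal cover
$\tilde B\cong\real^2$. The form $\alpha$ is closed on $B$, so it lifts
to the differential of a function $t$ on $\tilde B$, and $t$ increases at
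unit speed along the flow. Hence every orbit crosses $\ell=\{t=0\}$
exactly once, and $\tilde B\cong\ell\times\real$. Thus the orbit space
$\ell$ is a line.

A generator of the deck group commutes with the flow and reverses the
orientation of $\tilde B$. It therefore reverses the line $\ell$, and so
fixes a point of it. The corresponding orbit projects to a closed orbit
which generates $\pi_1(B)$, and whose complement in $B$ is an annulus.
Add one such orbit to $L$ for each M\"obius band, and apply Step 1 to the
enlarged $L$.
\qed

\medskip
{\em Proof of Theorem~\ref{thm_Main}:}
By Theorems~\ref{thm_Dichotomy} and~\ref{thm_HWZ}, we may assume that we
are in case (2). Take $K$ from Lemma~\ref{lem_Tree}, and $L$, $N$, $S$
from Lemma~\ref{lem_Annuli}. The cores of the components $N_i$ of $N$ are
closed flowlines, so it suffices to show that some $N_i$ is unknotted.

Thicken each annulus $A$ of $S$ to a thin {\sc slab} $A\times[-1,1]$
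which meets $N$ in $\del A\times[-1,1]$. Let $Y_j$ be the closures of the
components of the complement of $N$ and the slabs. Shrinking the slabs
and using Lemma~\ref{lem_Annuli}(2) isotopes the interiors of the $Y_j$,
within $S^3-K$, onto the distinct components of $S^3-K$. By
Lemma~\ref{lem_Tree} and Theorem~\ref{thm_Tori}(c), {\em the $Y_j$ are
solid tori, and at most one of them is unknotted.}

Each slab is the product of a circle and a square; fibre it by these
circles. The slabs meet $\del N$ in disjoint essential annuli, so the
rest of $\del N$ consists of annuli, which we fill with parallel circles.
(If $S$ is empty, fibre $\del N$ by longitudes.) Now the boundary of each
$N_i$ and each $Y_j$ is fibred by circles. Those on $\del N_i$ are
nonzero in $H_1(N_i)$.

{\bf Case 1:} The circles on some $\del Y_j$ are meridians of $Y_j$.

These circles bound discs in $Y_j$, so they are unknots. Since the faces
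$A\times\{\pm1\}$ of the slabs end on $\del N$, one of the circles lies
on some $\del N_i$. By Theorem~\ref{thm_Tori}(b), this $N_i$ is
unknotted.

{\bf Case 2:} The circles are not meridians of any $Y_j$.

Extend the fibration over all the $N_i$ and $Y_j$. This gives a Seifert
fibration of $S^3$ in which the cores of these solid tori are fibres and
no other fibre is exceptional. Apply Theorem~\ref{thm_Seifert}. If every
fibre is an unknot, then every $N_i$ is unknotted. Otherwise there are
two unknotted exceptional fibres. At most one of them is the core of a
$Y_j$, so at least one is the core of an $N_i$.
\qed

\section{General integrable fields}
\label{sec_General}

Two additions to the argument give the second theorem of \cite{EG99}.

\begin{theorem}[Etnyre and Ghrist \cite{EG99}]
If a smooth nonsingular vector field on $S^3$ has a nonconstant
$C^\omega$ integral, then at least two of its closed orbits are unknots.
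\end{theorem}
\pf
{\bf M\"obius bands.} In \S\ref{sec_Proof}, the Euler equations were used
only in Step 2 of Lemma~\ref{lem_Annuli}, to find a one-sided closed
orbit in $B$. Following \cite{EG99}, one may use the
Poincar\'e-Bendixson theorem instead. In the coordinates
\eqref{eq_Cover}, compactify $B$ by a circle at $|z|=0$. The field
extends continuously, with unique trajectories and with this circle as a
closed orbit. Lift it to the annulus which doubly covers the band, and
let $\tau$ be the deck involution. By Poincar\'e-Bendixson theory
\cite[Ch.~VII]{Har64}, the closed orbits in the annulus are essential.
Every other orbit spirals, in each time direction, onto a closed orbit,
and so do all orbits near that closed orbit on the same side. In
particular, the union of the closed orbits is compact.

The closed orbits are linearly ordered across the annulus, and $\tau$
reverses the order. By compactness, there is a closed orbit $C$ for which
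the region between $C$ and $\tau C$ is smallest. Suppose that
$C\neq\tau C$. No closed orbit lies between them, so one of the two
attracts on that side. By symmetry both do, and an orbit between them has
no possible limit in backward time. Hence $C=\tau C$, and $C$ projects to
a one-sided closed orbit in $B$. All of \S\ref{sec_Proof} now applies.

{\bf The second unknot.} Suppose that both sides of some $T_e$ are solid
tori. Then the walk of Lemma~\ref{lem_Tree} may begin by crossing $e$ in
either direction. The two walks end at different vertices, each of which
contains an unknotted closed orbit.

If there is no such edge, then every $V_e$, and hence every $Y_j$, is
knotted. In particular $S$ is nonempty, for otherwise the only $Y_j$
would be the complement of a solid torus. In Case 2 the fibres are not
all unknots, so there are two unknotted exceptional fibres, and both lie
in $L$.

It remains to exclude Case 1. The union of $\del N$ and the slabs is
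connected, so all of its circles are isotopic, and in Case 1 they are all
unknots. By Theorem~\ref{thm_Tori}(b), every $N_i$ is unknotted and the
circles are meridians of every $Y_j$. We are thus done unless $L$ is a
single orbit, and it is only this situation that must be ruled out. In
it, an annulus $A$ of $S$ and an annulus in $\del N$ together form a
closed surface, which separates $S^3$. So the solid tori $Y_j$ and $Y_k$
on the two sides of the slab of $A$ are distinct. Meridian discs of $Y_j$
and $Y_k$, joined by an annulus across the slab, form a sphere which
meets the core of $Y_j$ transversally in one point. This is impossible in
$S^3$.
\qed

\end{document}
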